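\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}

\title{Nice bases over the Urysohn space and distance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\QU}{\mathbb{QU}}
\newcommand{\tp}{\mathbin{\dot+}}
\newcommand{\tm}{\mathbin{\dot-}}
\newcommand{\dis}{\mathrm{dis}}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We give a short proof of the theorem of A.Ivanov and B.Majcher-Iwanow
that every countable fragment of continuous $L_{\omega_1\omega}$
defines a nice basis on the space of structures over the Urysohn space.
The proof uses no amalgamation of metric spaces.
It rests on the fact that the rows of the distance matrix of a tuple
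form an isometric copy of that tuple.
\end{quote}

\section{Introduction}

This note concerns the generalised model theory of Polish $G$-spaces.
H.Becker showed that in the $S_\infty$-space of countable structures
the sets defined by a countable fragment of $L_{\omega_1\omega}$
form a {\em nice basis} (Theorem 1.10 of \cite{becker}).
The essential requirement here is closure under Vaught transforms.
A.Ivanov and B.Majcher-Iwanow carried this notion over to arbitrary
Polish groups in \cite{IMI}, replacing sets by the grey subsets of \cite{BYM}.
Their main theorem (Theorem 3.2 of \cite{IMI}) is the continuous
form of Becker's result, with the Urysohn space $\U$ of diameter 1
in the place of $\omega$.
We reprove it as Theorem \ref{main}.

The only proof known to us is the original one.
The later papers \cite{IMI2} and \cite{I} quote it,
and point to niceness as the difficult property of a basis.
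That proof amalgamates two almost isometric finite spaces
by Example 56 of \cite{petersen}, writes down a formula for
the $*$-transform, and compares the formula with the transform
by estimates on cones in both directions.
Cosets of maxima of grey stabilisers require a modification of the argument.
The same amalgamation is applied by S.Coskey and M.Lupini in \cite{CL}.
They express transforms of arbitrary Borel grey subsets by infinitary
formulas, but their theorem does not keep these formulas within a given fragment.

We replace the amalgamation by the following observation.
The cube $[0,1]^n$ is a subspace of $\U$, so the distance matrix of
an $n$-tuple of $\U$ is itself an $n$-tuple of $\U$.
This new tuple lies in the orbit of the old one, and the distance
between two such matrices is a quantifier-free formula (Section 3).
The estimates on cones are not needed either.
Formulas are continuous along orbits, so their transforms are ordinary
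infima and suprema over the group (Section 2).
A single identity then covers all cosets and both transforms.

The ingredients have a history.
Embedding a metric space by its distance functions is due to
M.Fr\'echet \cite{frechet}, and M.Gromov used such coordinates to put
many spaces into a common one \cite{gromov}.
The estimate given by Lemma \ref{rows} is known from amalgamation
arguments, see \cite{IMI}, \cite{CL} and, with the optimal constant, \cite{usp}.
The idea of subtracting or adding a multiple of the distortion under
a quantifier is taken from \cite{IMI}.
It is an instance of quantification over a definable set
(Section 9 of \cite{BYBHU}) and of exact penalisation
(Proposition 2.4.3 of \cite{clarke}).
None of these results is assumed below.

We begin by fixing notation.

\paragraph{The Urysohn space.}
The Polish metric space $(\U,d)$ has diameter 1 and is characterised
by two properties, see \cite{melleray}.
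It is {\em universal}: every separable metric space of diameter $\le 1$
embeds into it isometrically.
It is {\em ultrahomogeneous}: every isometry between finite subsets
extends to an element of $G=Iso(\U)$.
The group $G$ is Polish under pointwise convergence.
For tuples we put $d(\bar x,\bar y)=\max_i d(x_i,y_i)$.
Tuples may have repeated entries.

As in \cite{IMI}, we fix a dense copy $\QU\subset\U$ of the countable
rational Urysohn space and a countable dense subgroup $G_0<G$
which preserves $\QU$.

\paragraph{Continuous structures.}
Let $L$ be a countable relational continuous signature in which
$n$-ary symbols are $n$-Lipschitz.
Formulas take values in $[0,1]$.
They are built from $0$, $1$ and atomic formulas by the
quantifiers $\sup$, $\inf$ and the connectives
$$
\neg u=1-u,\quad \min(u,v),\quad \max(u,v),\quad |u-v|,
$$
$$
u\tm v=\max(u-v,0),\quad u\tp v=\min(u+v,1),\quad
q\cdot u=\min(qu,1)\ \ (q\in\mathbb{Q}^+).
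$$
In $L_{\omega_1\omega}$ one also allows suprema and infima of countable
families of formulas which share a finite set of free variables
and a continuity modulus \cite{BYI}.
A {\em fragment} contains the first-order formulas and is closed under
the connectives, the quantifiers and substitution of variables.

Following Section 3.1 of \cite{IMI}, we work with linear moduli.
The connectives and quantifiers preserve linearity, and a family of
linear moduli is bounded by a common modulus only when the slopes are bounded.
So every formula $\phi$ is {\em $K$-Lipschitz} for some integer $K\ge 1$:
$$
|\phi^M(\bar x)-\phi^M(\bar y)|\le K\,d(\bar x,\bar y)
\quad\mbox{for all } M,\ \bar x,\ \bar y .
$$
Remark \ref{lip} shows that the theorem depends on this convention.

Let $\U_L$ be the set of all $L$-structures on $(\U,d)$.
Its Polish topology $\tau$ is the weakest one for which the maps
$M\mapsto R^M(\bar s)$, where $R\in L$ and $\bar s\subset\QU$, are continuous.
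The {\em logic action} of $G$ on $\U_L$ is defined by requiring that $g$ be
an isomorphism from $M$ onto $gM$.
Hence for every formula $\phi$,
\begin{equation}\label{action}
\phi^{gM}(\bar a)=\phi^M(g^{-1}\bar a).
\end{equation}

\section{Grey subsets and nice bases}

In this section we recall the definitions from Section 2 of \cite{IMI}
and remove Baire category from the transforms which we will meet.

A {\em grey subset} of a space is a function $B$ from it to $[0,1]$.
The sets $B_{<r}=\{x:B(x)<r\}$ are its {\em cones}, and $B$ is {\em open}
if they are all open.
A {\em grey subgroup} of $G$ is a grey subset $H$ satisfying
$H(1)=0$, $H(g^{-1})=H(g)$ and $H(gh)\le H(g)+H(h)$.
Its {\em cosets} are the functions $Hg_0:g\mapsto H(gg_0^{-1})$.

Let $({\bf X},\tau)$ be a Polish $G$-space.
A grey subset $B$ of ${\bf X}$ is {\em $H$-invariant} if
$B(gx)\le B(x)\tp H(g)$ for all $g$ and $x$.
For an open grey subset $\rho$ of $G$ the {\em Vaught transforms} of $B$ are
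\begin{align*}
B^{\Delta\rho}(x)&=\inf\{r\tp s:\{g:B(gx)<r\}\mbox{ is not meagre in }\rho_{<s}\},\\
B^{*\rho}(x)&=\sup\{r\tm s:\{g:B(gx)\le r\}\mbox{ is not comeagre in }\rho_{<s}\},
\end{align*}
where $r,s>0$ and $\sup\emptyset=0$.

\begin{definition}\label{nice}
Let $\mathcal{R}$ be a family of cosets of open grey subgroups of $G$.
A family $\mathcal{B}$ of Borel grey subsets of ${\bf X}$ is an
{\bf $\mathcal{R}$-nice basis} if:\\
(i) $\mathcal{B}$ is countable and its cones generate a topology finer than $\tau$;\\
(ii) $\mathcal{B}$ is closed under $\neg$, $\min$, $\max$, $|u-v|$, $\tm$ and $\tp$;\\
(iii) $\mathcal{B}$ is closed under $B\mapsto q\cdot B$ for $q\in\mathbb{Q}^+$;\\
(iv) $B^{\Delta\rho},B^{*\rho}\in\mathcal{B}$ whenever $B\in\mathcal{B}$ and $\rho\in\mathcal{R}$;\\
(v) each $B\in\mathcal{B}$ is $H$-invariant for some grey subgroup $H\in\mathcal{R}$.
\end{definition}

\begin{lem}\label{cat}
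If the map $g\mapsto B(gx)$ is continuous for each $x\in{\bf X}$, then
$$
B^{\Delta\rho}(x)=\inf_{g\in G}\,\bigl(B(gx)\tp\rho(g)\bigr)
\quad\mbox{and}\quad
B^{*\rho}=\neg\bigl((\neg B)^{\Delta\rho}\bigr).
$$
\end{lem}

{\em Proof.}
The conditions on $r,s$ in the two transforms say that the sets
$$
\{g:B(gx)<r\}\cap\rho_{<s}\quad\mbox{and}\quad\{g:B(gx)>r\}\cap\rho_{<s},
$$
respectively, are not meagre.
These sets are open, so this just means that they are non-empty.
We obtain the first equality and also
$B^{*\rho}(x)=\sup_g(B(gx)\tm\rho(g))$.
The second equality follows from $\neg(u\tm v)=(\neg u)\tp v$.
$\Box$

\section{Logic action over the Urysohn space}

We first describe the two families which appear in the theorem.

\bigskip

{\bf Family $\mathcal{R}^U$.}
Start with the {\em grey stabilisers}
$$
H_{q,\bar s}(g)=q\cdot d(g\bar s,\bar s),
\quad\mbox{where } \bar s\subset\QU \mbox{ and } q\in\mathbb{Q}^+ .
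$$
Close them under $\max$, and let $\mathcal{R}^U$ consist of all
$G_0$-cosets of the resulting grey subgroups.
(One may close under truncated products as well; the proof is unchanged.)
Every $\rho\in\mathcal{R}^U$ has the form
\begin{equation}\label{coset}
\rho(g)=\eta(g^{-1}\bar b),
\end{equation}
where $\bar b\subset\QU$ and $\eta$ is a quantifier-free formula of the
signature $\langle d\rangle$ with parameters from $\QU$.
Indeed, the coset $H_{q,\bar s}\,g_0$ takes $g$ to
$q\cdot d(g_0^{-1}\bar s,g^{-1}\bar s)$,
and connectives preserve the form (\ref{coset}), since we may concatenate tuples.

\bigskip

{\bf Family $\mathcal{B}_{\mathcal{L}}$.}
For a fragment $\mathcal{L}$ let $\mathcal{B}_{\mathcal{L}}$ consist of
the grey subsets $M\mapsto\phi^M(\bar a)$ of $\U_L$,
where $\phi\in\mathcal{L}$ and $\bar a\subset\QU$.
Adding a dummy variable, we may assume that $\bar a$ is non-empty.

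\begin{thm}\label{main}
For every countable fragment $\mathcal{L}$ of $L_{\omega_1\omega}$
the family $\mathcal{B}_{\mathcal{L}}$ is an $\mathcal{R}^U$-nice basis of $\U_L$.
\end{thm}

All the geometry of the proof is in the next lemma.
It concerns the {\em distortion}, which is the quantifier-free formula
$$
\dis(\bar x,\bar y)=\max_{i,k\le n}|d(x_i,x_k)-d(y_i,y_k)| .
$$

\begin{lem}\label{rows}
For any $\bar c,\bar x\in\U^n$ there is $g\in G$ with
$d(g\bar c,\bar x)=\dis(\bar c,\bar x)$.
\end{lem}

{\em Proof.}
By universality we may regard $[0,1]^n$, with the maximum metric,
as a subspace of $\U$.
Let $\bar x^*\in\U^n$ be the tuple of rows of the distance matrix of $\bar x$:
$$
x_i^*=\bigl(d(x_i,x_1),\dots,d(x_i,x_n)\bigr)\in[0,1]^n .
$$
Then $d(x_i^*,x_j^*)=\max_k|d(x_i,x_k)-d(x_j,x_k)|=d(x_i,x_j)$,
the maximum being attained at $k=j$.
By ultrahomogeneity $\bar x^*=h\bar x$ for some $h\in G$.
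Likewise $\bar c^*=h'\bar c$ for some $h'\in G$.
Hence
$$
d(h^{-1}h'\bar c,\bar x)=d(\bar c^*,\bar x^*)=\dis(\bar c,\bar x). \qquad\Box
$$

\bigskip

{\em Proof of Theorem \ref{main}.}
The members of $\mathcal{B}_{\mathcal{L}}$ are Borel by induction on formulas,
because a quantifier may be restricted to the countable dense set $\QU$.
The family is countable, and the cones of the atomic formulas and of their
negations generate $\tau$.
This gives (i).
Conditions (ii) and (iii) hold since $\mathcal{L}$ is a fragment.

Now let $B(M)=\phi^M(\bar a)$ belong to $\mathcal{B}_{\mathcal{L}}$.
By (\ref{action}) we have $B(gM)=\phi^M(g^{-1}\bar a)$.
So if $\phi$ is $k$-Lipschitz, then $B$ is $H_{k,\bar a}$-invariant,
which gives (v).
We also see that $B(gM)$ is continuous in $g$.
By Lemma \ref{cat} and (ii), it is therefore enough to verify (iv)
for $\Delta$-transforms.

Write $\rho\in\mathcal{R}^U$ as in (\ref{coset}).
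Put $\bar c=\bar a\bar b$ and
$\theta(\bar x)=\phi(\bar x')\tp\eta(\bar x'')$, where $\bar x=\bar x'\bar x''$.
Then $B(gM)\tp\rho(g)=\theta^M(g^{-1}\bar c)$.
Choose $K$ so that $\theta$ is $K$-Lipschitz.
For every $M\in\U_L$ we have
\begin{equation}\label{key}
B^{\Delta\rho}(M)\;=\;\inf_{g\in G}\theta^M(g\bar c)
\;=\;\inf_{\bar x}\,\bigl(\theta^M(\bar x)\tp K\cdot\dis(\bar c,\bar x)\bigr).
\end{equation}
The first equality is Lemma \ref{cat}, with $g^{-1}$ renamed as $g$.
In the second one, $\ge$ is obtained by taking $\bar x=g\bar c$,
for which the distortion is $0$.
For $\le$, take any $\bar x$ and the element $g$ provided by Lemma \ref{rows}.
Then $\theta^M(g\bar c)$ is at most $\theta^M(\bar x)+K\,\dis(\bar c,\bar x)$,
and it is at most $1$.

The right-hand side of (\ref{key}) is the value in $M$ of a formula of
$\mathcal{L}$ with parameters from $\QU$, and this formula does not depend on $M$.
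Thus $B^{\Delta\rho}\in\mathcal{B}_{\mathcal{L}}$.
$\Box$

\begin{remark}\label{lip}
{\em
The proof applies under any more liberal syntax, as long as the formulas
of $\mathcal{L}$ are Lipschitz.
Without this restriction condition (v) can fail.
Suppose that $\mathcal{L}$ contained $\sqrt{R(x)}$ for a unary $R\in L$.
Fix $s\in\QU$, let $B(M)=\sqrt{R^M(s)}$, and take $M$ with $R^M(x)=d(x,s)$.
Any grey subgroup $H\in\mathcal{R}^U$ satisfies $H\le H_{q,\bar s}$
for some $q$ and some $\bar s$ containing $s$.
For $0<\varepsilon<1$ embed $\bar s\times\{0,\varepsilon\}$,
with the maximum metric, into $\U$.
Ultrahomogeneity then gives $g\in G$ which moves each entry of $\bar s$
by exactly $\varepsilon$.
Now $B(M)=0$, $B(gM)=\sqrt{\varepsilon}$ and $H(g)\le q\varepsilon$.
Taking $\varepsilon$ small, we see that $B$ is not $H$-invariant.
}
\end{remark}

\end{document}
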